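\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}

\begin{document}

\title[Kloosterman sums and automatic sequences]{Kloosterman sums do not correlate with automatic sequences on a positive proportion of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an explicit set of friable moduli $c\le C$ of positive density, we show that Kloosterman sums do not correlate with automatic sequences, nilsequences, or functions of any period up to $C^{1-\varepsilon}$, and that their autocorrelations of every order cancel on average over shifts up to $C^{\varepsilon}$. We save an arbitrary power of $\log C$. It follows that every pattern of signs occurs along a positive proportion of short arithmetic progressions of moduli.
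\end{abstract}
\maketitle

\section{Introduction}

Fix two non-zero integers $m,n$, write $e(z)=\exp(2\pi i z)$, and let
$$
K(c)=\frac{S(m,n;c)}{\sqrt c}=\frac1{\sqrt c}\sum_{x\overline x\equiv 1 \ (\mathrm{mod}\ c)} e\left(\frac{mx+n\overline x}{c}\right)
$$
be the normalised Kloosterman sum. It is real and obeys Weil's bound
\begin{equation}\label{eq:Weil}
|K(c)|\le \tau(c)(m,n,c)^{1/2}.
\end{equation}
As a function of $c$, it is expected to behave randomly. The basic evidence is Kuznetsov's estimate $\sum_{c\le C}K(c)\ll C^{2/3+o(1)}$ \cite{Kuz80}. For comparison, Xi \cite{Xi26} has shown that $\sum_{c\le C}|K(c)|\asymp C(\log C)^{8/(3\pi)-1}$ when $m=n=1$.

El Abdalaoui--Shparlinski--Steiner \cite{EASS22} proposed analogues of the conjectures of Chowla and Sarnak: $K$ should correlate neither with its own shifts nor with sequences of low complexity. Steiner \cite{Ste23}, extending work of Blomer--Mili\'cevi\'c \cite{BM15}, settled the case of periodic sequences. He singled out automatic sequences as the next case, and observed that no trace formula is available for the autocorrelations to which they lead.

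In this paper, we treat automatic sequences, nilsequences, and averaged autocorrelations on a positive proportion of the moduli. Let $u\ge 1000$ and put $\theta=u^{-1/3}$. In \S\ref{sec:moduli}, we define a set $\cC_u$ of square-free integers in terms of the sizes of their prime factors. As $u\to\infty$, it contains all but a vanishing proportion of the square-free $c$ with no prime factor above $c^{1/u}$ (Proposition~\ref{prop:density}). In particular, it has positive lower density when $u$ is large.

\begin{thm}\label{thm:automatic}
Let $F$ be an automatic sequence or a smooth nilsequence. Then, for every $A>0$,
$$
\sum_{\substack{c\le C\\ c\in\cC_u}}K(c)F(c)\ll_{m,n,u,F,A}\frac{C}{(\log C)^A}.
$$
The same holds with $\sign K(c)$ in place of $K(c)$.
\end{thm}

The saving is due to cancellation, since for large $u$ the sum of $|K(c)|$ over the same moduli is $\gg C(\log C)^{-O(1)}$ (Lemma~\ref{lem:size}). Our second theorem concerns shifts.

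\begin{thm}\label{thm:chowla}
Let $b_1,\dots,b_k$ be non-zero integers. Let $f_1,\dots,f_k:\mathbb Z\to\mathbb C$ be supported on $\mathbb N$ with $|f_i|\le\tau$. Let $q\in\mathbb N$ and $C^{2\theta}\le H\le C/q$. Then, for every $A>0$,
$$
\sum_{h\le H}\Biggl|\sum_{\substack{c\le C\\ c\in\cC_u}}K(c)f_1(c+b_1qh)\cdots f_k(c+b_kqh)\Biggr|\ll\frac{HC}{(\log C)^A},
$$
where the constant depends only on $m,n,u,A,b_1,\dots,b_k$. The same holds with $\sign K(c)$ in place of $K(c)$.
\end{thm}

The choice $f_i=|mn|^{-1/2}K$ gives cancellation in $K(c)K(c+h)\cdots K(c+kh)$ for almost all $h\le C^{2\theta}$. This is an analogue of the averaged Chowla theorems \cite{MRT15}, \cite{MRTTZ23} for the Liouville function. We record two consequences.

\begin{cor}\label{cor:periodic}
Let $A>0$. Uniformly for $|F|\le1$ of any period $q\le C^{1-2\theta}$, and for $C^{2\theta}\le H\le C$, we have
$$
\sum_{\substack{c\le C\\ c\in\cC_u}}K(c)F(c)\ll\frac{C}{(\log C)^A},\qquad
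\sum_{x\le C}\Biggl|\sum_{\substack{x<c\le x+H\\ c\in\cC_u}}K(c)\Biggr|^2\ll\frac{H^2C}{(\log C)^A}.
$$
\end{cor}

The bounds of \cite{BM15} and \cite{Ste23} need no friability and save a power of $C$ for small periods, but for a general $F$ they give nothing once $q>C^{1/2}$. The second consequence makes no reference to $\cC_u$.

\begin{cor}\label{cor:patterns}
Let $0<\varepsilon\le1$ and $\epsilon_0,\dots,\epsilon_k\in\{\pm1\}$. For large $C$, there are $\gg C^{1+\varepsilon}$ pairs of positive integers $c\le C$, $h\le C^{\varepsilon}$ such that $\sign S(m,n;c+ih)=\epsilon_i$ for $i=0,\dots,k$.
\end{cor}

The proofs make no use of automorphic forms. As in Matom\"aki--Radziwi\l\l{} \cite{MR16}, we restrict to moduli with a typical factorisation $c=ar$, where $a$ is small. The twist is removed by Cauchy--Schwarz in $r$. We are left with a sum of $K(ar_1)\cdots K(ar_k)$ over $a$, in which the $r_i$ are fixed and friable. Here, $a$ has a divisor $sdd'$ with $d\asymp d'$ and $s$ a product of very small primes. The local factors at $d$ and $d'$ are then functions on the vertices of a graph of Farey fractions, and we bound the sum by counting closed walks. When $s$ is confined to a set with small least common multiple, the graph splits into small pieces, so that short walks suffice. Short walks come in long linear families, and along such a family only the factors at the fixed moduli $r_i$ vary.

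The closest earlier work is that of Li--Zhong \cite{LZ26}. They construct weights, supported on $O(C/(\log C)^2)$ products of three primes, against which $K$ and $\sign K$ have mean zero. The idea of regarding two local factors as arbitrary functions on the vertices of a bipartite graph appears there. The use of closed walks in an arithmetic graph is in the spirit of Helfgott--Radziwi\l\l{} \cite{HR21}. Further sources are named where they are used.

Our results fall short of the conjectures in two respects. We do not treat all moduli, as a very large prime factor $p$ would lead to sums of trace functions of length $p^{\varepsilon}$. Nor do we treat an individual shift $h$.

\subsection{Overview} After fixing notation in \S\ref{sec:kloos}, we bound sums to a fixed modulus in \S\ref{sec:bounds}. The main estimate is proved in \S\ref{sec:graph}, and the density of $\cC_u$ is the subject of \S\ref{sec:density}. The theorems and corollaries are deduced in \S\ref{sec:final}.

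\section{Kloosterman sums}\label{sec:kloos}

Implied constants may depend on $m,n,u$ and on the fixed parameters $A,j,k,J$. An integer is \emph{$y$-friable} if it has no prime factor above $y$. We write $\omega(c)$ for the number of prime factors of $c$, and $\E$ for an average.

\subsection{Local factors} Let $\phi:\mathbb R\to[-1,1]$ be odd and non-decreasing. For a prime $p\nmid x$, put
$$
K_p(x)=p^{-1/2}S(m\overline x,n\overline x;p),\qquad \sigma_p(x)=\phi(K_p(x)),
$$
and put $\sigma_p(x)=0$ if $p\mid x$. For $q\in\mathbb N$, let $\sigma_q(x)=\prod_{p\mid q}\sigma_p(xq/p)$ and $\sigma(q)=\sigma_q(1)$. The function $\sigma_q$ has period $q$, is bounded by $1$, and vanishes unless $q$ is square-free. For all $q,q'$, we have
\begin{equation}\label{eq:twisted}
\sigma_{qq'}(x)=\sigma_q(xq')\sigma_{q'}(xq).
\end{equation}
For square-free $c$, the Chinese remainder theorem gives $K(c)=\prod_{p\mid c}K_p(c/p)$. Hence, both $\sign K(c)$ and $K(c)$ have the form
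\begin{equation}\label{eq:form}
\lambda^{\omega(c)}\sigma(c).
\end{equation}
For the former, take $\lambda=1$ and $\phi=\sign$. For the latter, take $\lambda=2|mn|^{1/2}$ and $\phi(t)=t/\lambda$ on $[-\lambda,\lambda]$, and use \eqref{eq:Weil}.

\subsection{The moduli}\label{sec:moduli} For a power of two $X\ge16$, put
$$
\cL=\log X,\qquad y=X^{1/u},\qquad w=\exp(\cL^{1/100}).
$$
Let $\mathcal R$ be the set of square-free $r>1$ with all prime factors in $(\sqrt y,y]$. Let $\mathcal A$ be the set of square-free $\sqrt y$-friable $a$ such that
\begin{itemize}
\item[(A1)] $a\le X^\theta$;
\item[(A2)] $a$ has at least $\log\log\cL$ prime factors in $[\cL,w]$;
\item[(A3)] $a$ has a divisor $dd'$, free of primes $\le w$, with $d\ge y^4$ and $2d\le d'\le8d$.
\end{itemize}
The set $\cC_u$ is the union over all $X$ of
$$
\{ar\in(X/2,X]: a\in\mathcal A,\ r\in\mathcal R\}.
$$
The factorisation $c=ar$ is unique. From now on, $X$ is sufficiently large.

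\subsection{Box norms} For a real function $G$ on a product of $k$ finite sets, let
$$
\|G\|_\square^{2^k}=\E_{t^0,t^1}\prod_{\eta\in\{0,1\}^k}G(t_1^{\eta_1},\dots,t_k^{\eta_k})\ge0.
$$
If $|g_i|\le1$ and $g_i(t)$ does not depend on $t_i$, then $k$ applications of Cauchy--Schwarz (see \cite[App.~B]{GT10}) give
\begin{equation}\label{eq:box}
|\E_t\,G(t)g_1(t)\cdots g_k(t)|\le\|G\|_\square.
\end{equation}

\section{Bounds for Kloosterman sums}\label{sec:bounds}

Write $S(1,b;p)=2\sqrt p\cos\vartheta_b$ with $\vartheta_b\in[0,\pi]$, for $b\in\mathbb F_p^\times$. By Katz \cite{Kat88} and Niederreiter \cite{Nie91}, these angles have discrepancy $O(p^{-1/4})$ with respect to the measure $\frac2\pi\sin^2\vartheta\,d\vartheta$. If $p\nmid mnx$, then $K_p(x)=2\cos\vartheta_{mn/x^2}$.

We call a family $P_1,\dots,P_N\in\mathbb F_p[x]$ \emph{admissible} if its members are square-free of degree $1$ or $2$, any two with the same zeros are equal, and some member occurs exactly once. The next lemma is of a standard kind, compare \cite{FMRS04} and \cite{FKM15}, but we need uniformity in $N$.

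\begin{lem}\label{lem:complete}
If $p\nmid2mn$ and $P_1,\dots,P_N$ is admissible, then
$$
\sum_{x\in\mathbb F_p}\prod_{i=1}^N\sigma_p(P_i(x))\ll Np^{1-1/(16N)}.
$$
\end{lem}

\begin{proof}
Let $U\subset\mathbb A^1$ be the complement of the set $Z$ of zeros of the $P_i$, so that $|Z|\le2N$. Let $\vartheta_i(x)$ be the angle at $mn/P_i(x)^2$, and let $g(\vartheta)=\phi(2\cos\vartheta)$. Our sum is $\sum_{x\in U(\mathbb F_p)}\prod_i g(\vartheta_i(x))$. With $\sym_\nu\vartheta=\sin((\nu+1)\vartheta)/\sin\vartheta$, we first show that, for odd $\nu_1,\dots,\nu_N$,
\begin{equation}\label{eq:sym}
\Biggl|\sum_{x\in U(\mathbb F_p)}\prod_i\sym_{\nu_i}\vartheta_i(x)\Biggr|\le4N\sqrt p\prod_i(\nu_i+1).
\end{equation}

The normalised Kloosterman sheaf is lisse on $\mathbb G_m$, of rank two and weight zero, with geometric monodromy group $\mathrm{SL}_2$. It is tame at $0$, and both slopes at $\infty$ are $1/2$ \cite[Thms 4.1.1, 11.1]{Kat88}. Its pull-back $\mathcal F_P$ by $mn/P^2$ has the same geometric monodromy group, is tame at $\infty$, has both slopes $1$ at the zeros of $P$, and is lisse elsewhere.

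If $P\ne P'$ are in the family, then some point is a zero of exactly one of them. There, inertia acts trivially on one of $\mathcal F_P,\mathcal F_{P'}$. On the other, it acts wildly, and hence not through the centre $\{\pm1\}$. Thus, the two sheaves are not geometrically isomorphic up to a twist of rank one. By the Goursat--Kolchin--Ribet criterion \cite[Prop.~1.8.2]{Kat90}, the direct sum of the distinct $\mathcal F_P$ has the full product of copies of $\mathrm{SL}_2$ as its geometric monodromy group.

The element $-1$ in the copy belonging to a member which occurs once acts on $\mathcal G=\bigotimes_i\mathrm{Sym}^{\nu_i}\mathcal F_{P_i}$ by $-1$. Therefore, $H^2_c(U_{\overline{\mathbb F}_p},\mathcal G)=0$. The slopes of $\mathcal G$ are at most $1$, so the Euler--Poincar\'e formula gives $\dim H^1_c\le2|Z|\operatorname{rank}\mathcal G$. Deligne's theorem yields \eqref{eq:sym}.

The function $g$ is even, has variation at most $4$ over a period, and satisfies $g(\vartheta+\pi)=-g(\vartheta)$. Its $W$-th Fej\'er mean $g_W$ shares these properties. Moreover, $|g_W|\le1$ and $\int_0^\pi|g-g_W|\ll W^{-1/2}$. Since $2\cos\nu\vartheta=\sym_\nu\vartheta-\sym_{\nu-2}\vartheta$, we have $g_W=\sum b_\nu\sym_\nu$ over odd $\nu<W$, with $|b_\nu|\le2$. By \eqref{eq:sym}, the sum with $g_W$ in place of $g$ is at most $4NW^{2N}\sqrt p$.

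The fibres of $mn/P_i^2$ have at most four points. By Koksma's inequality, the replacement of $g$ by $g_W$ therefore costs at most
$$
4N\sum_{b\in\mathbb F_p^\times}|g-g_W|(\vartheta_b)\ll Np\,(W^{-1/2}+p^{-1/4}).
$$
We choose $W=\lfloor p^{1/(8N)}\rfloor$.
\end{proof}

We pass to short sums by the $q$-analogue of van der Corput's method, see \cite{HB78}, \cite{GR90}, and \cite{WX21}.

\begin{lem}\label{lem:short}
Let $p\le y$ and $P_1,\dots,P_N$ be as in Lemma~\ref{lem:complete}, and let $J\in\mathbb N$. Let $q\le y^J$ be square-free, $y$-friable, and coprime to $p$. For each prime $\ell\mid q$, let $|\psi_\ell|\le1$ have period $\ell$. Then, for $x$ in an interval of at most $Y$ integers,
$$
\sum_x\prod_{i=1}^N\sigma_p(P_i(x))\prod_{\ell\mid q}\psi_\ell(x)\ll YN^2p^{-\delta/N}+y^3,\qquad \delta=4^{-J-2}.
$$
\end{lem}

\begin{proof}
By grouping the primes greedily, write $q=q_1\cdots q_J$ with $q_i\le y^2$. Replace $x$ by $x+q_1t_1+\dots+q_Jt_J$ and average over $1\le t_i\le p$, at the cost of $O(y^3)$. The factors with $\ell\mid q_i$ do not depend on $t_i$, and $q_it_i$ runs through $\mathbb F_p$. By \eqref{eq:box}, for each $x$, the $2^J$-th power of the modulus of the average is at most
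$$
\E_{\mathbf h\in\mathbb F_p^J}\,\E_{z\in\mathbb F_p}\prod_{\eta\in\{0,1\}^J}\prod_{i=1}^N\sigma_p(P_i(z+\eta\cdot\mathbf h)).
$$
For all but a proportion $O(N^2/p)$ of the $\mathbf h$, the sets $Z-\eta\cdot\mathbf h$ are pairwise disjoint. The $2^JN$ shifted polynomials then form an admissible family, and Lemma~\ref{lem:complete} applies.
\end{proof}

The last lemma of this section serves only to show that our bounds for $K$ are non-trivial.

\begin{lem}\label{lem:size}
If $\cC_u$ has positive lower density, then
$$
\sum_{\substack{c\le C\\ c\in\cC_u}}|K(c)|\gg C(\log C)^{-O(1)}.
$$
\end{lem}

\begin{proof}
Let $p_0>|mn|$. For $p_0<p\le\sqrt C$ and $t>0$, the discrepancy bound shows that $O((t+p^{-1/4})C/p)$ integers $c\le C$ satisfy $p\,\|\,c$ and $|K_p(c/p)|\le t$. We discard the $O(Cp_0^{-1/4})$ integers for which this happens with $t=p^{-1/4}$ for some $p$. Over the remaining $c$ with $p\,\|\,c$, the sum of $\log^+(1/|K_p(c/p)|)$ is
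$$
\ll\frac Cp\int_0^{\frac14\log p}(e^{-v}+p^{-1/4})\,dv\ll\frac Cp.
$$
Take $p_0$ large, sum over $p$, and apply Markov's inequality. For half of the $c\le C$ in $\cC_u$, the primes $p>p_0$ then contribute a factor of at least $(\log C)^{-O(1)}$ to $|K(c)|$. The primes $p\le p_0$ contribute a factor $\gg1$, because a Kloosterman sum to the modulus $p$ is congruent to $-1$ modulo $1-e(1/p)$ and so does not vanish.
\end{proof}

\section{Kloosterman sums to factorable moduli}\label{sec:graph}

Let $\mathcal S_j$ be the set of products of $j$ primes from $[\cL,w]$. Let $\beta$ be the indicator function of the integers free of primes $\le w$.

\begin{prop}\label{prop:main}
Let $y^4\le D\le X$, $I=[D,2D)$, and $I'=[2D,16D)$. Let $r_1,\dots,r_k\le X^2$ be $y$-friable, and suppose that a prime $p>\sqrt y$ divides $r_1$ but no other $r_i$. Then, for all $S\ge1$,
$$
\sum_{\substack{s\in\mathcal S_j\\ s\le S}}\ \sum_{d\in I}\sum_{d'\in I'}\beta(d)\beta(d')\prod_{i=1}^k\sigma(sdd'r_i)\ll SD^2\cL^{1-j/20}.
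$$
\end{prop}

The proof occupies this section. We may assume that $j>20$ and that the $r_i$ are square-free. Put $B=\lfloor\cL^{1/5}\rfloor$ and $E=\exp(\cL^{1/3})$, and let $L\in[\cL^{1/4},2\cL^{1/4}]$ be an even integer.

Cut $[\cL,w]$ into $O(\cL^{1/100})$ dyadic ranges. Cut each range $[S_i,2S_i)$ into $O(S_i/B)$ runs of at most $B$ integers. Sort the $s\le S$ according to the runs containing their $j$ prime factors. This gives $O(\cL^{j/100}S/B^j)$ classes. A non-empty class $\mathcal S$ has at most $B^j$ elements, and their least common multiple $Q$ satisfies
\begin{equation}\label{eq:Q}
B^j\le Q\le w^{jB}\le e^L.
\end{equation}
Since $\frac18+\frac j{100}-\frac j{10}\le1-\frac j{20}$, it suffices to show that each class contributes
\begin{equation}\label{eq:goal}
O\bigl(D^2(LB^j)^{1/2}\bigr).
\end{equation}

\subsection{A graph of Farey fractions} Put $f_q(x)=\prod_i\sigma_q(xr_i)$ and $\kappa(x)=\prod_i\sigma_{r_i}(x)$. By \eqref{eq:twisted},
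$$
\prod_i\sigma(sdd'r_i)=f_d(sd')\,f_{d'}(sd)\,f_s(dd')\,\kappa(sdd').
$$
Consider the vertex set
$$
\mathcal V=\{(d,x): d\in I\cup I',\ (d,Q)=1,\ x\in(\mathbb Z/d\mathbb Z)^\times\},\qquad|\mathcal V|\le256D^2.
$$
For $s\in\mathcal S$ and coprime $d\in I$, $d'\in I'$ with $(dd',Q)=1$, join $(d,sd')$ to $(d',sd)$ by an edge of weight $f_s(dd')\kappa(sdd')$. The end points determine $s$, because $s<D$. Given a vertex $(d,x)$ and $s$, the modulus of a neighbour is determined modulo $d$. Hence, all degrees are at most $\Delta=16B^j$.

Let $\mathbf A$ be the weighted adjacency matrix, which is real and symmetric, and let $\mathbf v(d,x)=\beta(d)f_d(x)$. The contribution of the class $\mathcal S$ is $\frac12\langle\mathbf v,\mathbf{Av}\rangle$. We shall use nothing about $\mathbf v$ except that its entries lie in $[-1,1]$.

\subsection{Reduction to a trace} Define $\pi(d,x)\in\mathbb R/\mathbb Z$ to be $\overline x/d$ if $d\in I$, and $-\overline x/d$ if $d\in I'$. These fractions are distinct, and therefore $1/(256D^2)$-separated. The reciprocity law
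$$
\frac{\overline{sd'}}d+\frac{\overline{sd}}{d'}+\frac{\overline{dd'}}s\equiv\frac1{sdd'}\pmod1
$$
and $s\mid Q$ show that $Q\pi$ moves by at most $Q/D^2$ along an edge.

Cut $\mathbb R/\mathbb Z$ into $\lfloor D^2/Q^2\rfloor$ equal arcs, and partition $\mathcal V$ into \emph{blocks} according to the arc containing $Q\pi$. The preimage of an arc under multiplication by $Q$ consists of $Q$ arcs of length at most $2Q/D^2$. Thus, a block has $O(Q^2)$ vertices. If the arcs are rotated at random, a given edge joins different blocks with probability at most $1/Q$. We fix a rotation for which at most $|\mathcal V|\Delta/Q\ll D^2$ edges do so.

Let $\mathbf v_b$ run through the non-zero restrictions of $\mathbf v$ to the blocks, and write $\langle\mathbf v_b,\mathbf{Av}_b\rangle=\alpha_b\|\mathbf v_b\|^2$. Jensen's inequality gives $\alpha_b^L\le\langle\mathbf v_b,\mathbf A^L\mathbf v_b\rangle/\|\mathbf v_b\|^2$. As the $\mathbf v_b$ are orthogonal and $\mathbf A^L$ is positive semi-definite, we obtain $\sum_b\alpha_b^L\le\tr\mathbf A^L$. By H\"older's inequality,
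$$
|\langle\mathbf v,\mathbf{Av}\rangle|\le\sum_b\|\mathbf v_b\|^2|\alpha_b|+O(D^2)\ll|\mathcal V|^{1-1/L}(Q^2\tr\mathbf A^L)^{1/L}+D^2.
$$
In view of \eqref{eq:Q}, the bound \eqref{eq:goal} will follow from
\begin{equation}\label{eq:trace}
\tr\mathbf A^L\le|\mathcal V|\,2^L(\Delta L)^{L/2}+O(D^2).
\end{equation}

\subsection{Closed walks} The trace is the sum, over closed walks of length $L$, of the product of the edge weights. Let $d_i$ be the modulus of the $i$-th vertex, and let the $i$-th edge, which joins $d_{i-1}$ to $d_i$, belong to $s_i\in\mathcal S$. These indices are read modulo $L$. Two consecutive edges meet in the same vertex precisely when
\begin{equation}\label{eq:recursion}
s_{i+1}d_{i+1}=s_id_{i-1}+l_id_i
\end{equation}
for an integer $l_i$, and then $|l_i|\le16w^j$. The \emph{type} of the walk consists of the numbers $s_i,l_i$ and the choice of $I$ or $I'$ for $d_0$. There are $\exp(O(L\log w))\le E$ types.

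Fix a type which occurs, and put $\Pi=s_1\cdots s_L$. Solving \eqref{eq:recursion} for $i=1,\dots,L$ gives linear forms $\Lambda_0,\dots,\Lambda_{L+1}$ with $d_i=\Lambda_i(d_0,d_1)$. The coefficients of $\Pi\Lambda_i$ are integers of size at most $E$. We also have $\Pi Q\le E$ and
\begin{equation}\label{eq:det}
\det(\Lambda_{i-1},\Lambda_i)=\pm s_1/s_i.
\end{equation}
The walks of this type correspond bijectively to the integer pairs $(d_0,d_1)$ at which
\begin{itemize}
\item[(W1)] all $\Lambda_i$ are integers coprime to $Q$;
\item[(W2)] the $\Lambda_i$ lie alternately in $I$ and $I'$, starting as prescribed;
\item[(W3)] $\gcd(d_0,d_1)=1$;
\item[(W4)] $\Lambda_L=\Lambda_0$ and $\Lambda_{L+1}=\Lambda_1$.
\end{itemize}
Here, we have used that $\gcd(d_{i-1},d_i)$ is independent of $i$, by (W1) and \eqref{eq:recursion}.

We claim that two proportional forms $\Lambda_i,\Lambda_{i'}$ are equal. At a prime $\ell\nmid Q$, both are primitive over $\mathbb Z_\ell$ by \eqref{eq:det}, so their ratio is a unit. In a walk of this type, the ratio equals $d_i/d_{i'}$, so it is positive and also a unit at all $\ell\mid Q$. The claim follows. Together with \eqref{eq:det}, it shows that
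\begin{equation}\label{eq:same}
\Lambda_{i-1}\Lambda_i\propto\Lambda_{i'-1}\Lambda_{i'}\quad\Longrightarrow\quad\{\Lambda_{i-1},\Lambda_i\}=\{\Lambda_{i'-1},\Lambda_{i'}\}\text{ and }s_i=s_{i'}.
\end{equation}

Call the type \emph{degenerate} if each of the quadratic forms $\Lambda_{i-1}\Lambda_i$, $1\le i\le L$, is proportional to another one of them. By \eqref{eq:same}, a walk of degenerate type has at most $L/2$ distinct edges. There are at most $2^L$ choices for the set of steps at which a new edge is used. Such a step can be made in at most $\Delta$ ways, and any other step in at most $L\le\Delta$ ways. Hence, all degenerate types together contribute at most the first term in \eqref{eq:trace}.

\subsection{Non-degenerate walks} It remains to show that a non-degenerate type contributes $O(D^2/E)$. We may assume that (W4) holds identically, as otherwise there are only $O(D)$ walks. We have to bound
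$$
\sum_{\text{(W1)--(W3)}}\ \prod_{i=1}^Lf_{s_i}(\Lambda_{i-1}\Lambda_i)\,\kappa(s_i\Lambda_{i-1}\Lambda_i).
$$
We detect (W3) by $\sum_{t\mid d_0,\,t\mid d_1}\mu(t)$. The terms with $t>E$ or $p\mid d_0$ contribute $O(D^2/E)$. For the others, fix $d_0$, $t$, and the class of $d_1$ modulo $\Pi Q$, which can be done in $O(DE^2)$ ways.

These data determine whether (W1) holds, and they fix the factors $f_{s_i}(\Lambda_{i-1}\Lambda_i)$. Suppose that (W1) holds. Then $t$ is coprime to $\Pi Q$, and $d_1=d^*+t\Pi Qx$ for a fixed $d^*$. By (W2), the integer $x$ runs over an interval of length $O(D)$. Each $\Lambda_i$ is now a polynomial in $x$ with integer coefficients.

The product of the factors $\kappa$ is thus a product over the primes $\ell\mid r_1\cdots r_k$ of $\ell$-periodic functions of $x$, each bounded by $1$. The function at $p$ is
$$
\prod_{i=1}^L\sigma_p(P_i(x)),\qquad P_i(x)=\frac{r_1}p\,s_i\,(\Lambda_{i-1}\Lambda_i)(d_0,d^*+t\Pi Qx).
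$$
Since $p>2E^2$, linear forms $\Lambda_i$ which are not proportional remain so modulo $p$. Moreover, $x\mapsto(d_0:d^*+t\Pi Qx)$ identifies the affine line over $\mathbb F_p$ with the projective line minus a point. Hence, each $P_i$ is square-free of degree $1$ or $2$ modulo $p$, and its zeros determine $\Lambda_{i-1}\Lambda_i$ up to proportionality. By \eqref{eq:same} and non-degeneracy, the family $P_1,\dots,P_L$ is admissible.

Lemma~\ref{lem:short}, with $J=\lceil2ku\rceil$, bounds the sum over $x$ by
$$
O(DL^2p^{-\delta/L}+y^3)=O(D/E^3),
$$
because $(\log p)/L\gg\cL^{3/4}$ and $D\ge y^4$. This proves \eqref{eq:trace}, and with it Proposition~\ref{prop:main}. \qed

\section{The density of the moduli}\label{sec:density}

\subsection{Close divisors} The following is a shifted form of the theorem of Maier--Tenenbaum \cite{MT84} on close divisors. The proof follows theirs.

\begin{lem}\label{lem:MT}
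For every $\varepsilon>0$, there is an $A_0$ with the following property. Let $T\ge\max\{A_0,(\log w)^{50}\}$, $|\xi|\le T$, and $Y\ge e^{A_0T}$. Then, all but $\varepsilon Y$ integers $c\le Y$ have a divisor $dd'$, free of primes $\le w$, with $|\log(d'/d)-\xi|\le\frac12$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be a random set containing each prime $p$ independently with probability $1/p$. By the theorem of Kubilius \cite[Ch.~3]{Ell79}, the total variation distance between $\mathcal P\cap[1,Y^\delta]$ and the set of prime factors $\le Y^\delta$ of a random $c\le Y$ tends to $0$ as $\delta\to0$ and $Y\to\infty$.

Let $\Omega_T$ be the set of sums $\sum\epsilon_p\log p$ over $p\in\mathcal P\cap(w,e^T]$, with $\epsilon_p\in\{0,\pm1\}$. Let $\mathcal B_T$ be the event that $\Omega_T$ misses $[\xi-\frac12,\xi+\frac12]$. After a change of $\varepsilon$, it suffices to find $T'\ll_\varepsilon T$ with $\PP(\mathcal B_{T'})\le2\varepsilon$.

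We first show that, for a suitable $A_2=A_2(\varepsilon)\ge2$, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:spread}
\Omega_T\text{ lies in }[-A_2T,A_2T]\text{ and meets at least }T/A_2\text{ intervals }[i,i+1),\ i\in\mathbb Z.
\end{equation}
The inclusion follows from Markov's inequality. For the second assertion, choose the $\epsilon_p$ uniformly. The sum then has characteristic function $\varphi(t)=\prod_p\frac13(1+2\cos(t\log p))$. If $\Omega_T$ meets $N$ of the intervals, then two independent copies of the sum differ by at most $1$ with probability at least $1/N$. By the Fej\'er kernel, it follows that $1/N\ll\int_0^1\varphi(t)^2dt$.

Let $\omega_U$ count the $p\in\mathcal P$ with $U<\log p\le T$. Its mean is $\log(T/U)+O(1)$. Chernoff's bound at the points $U=Te^{-i}$ shows that, with probability $1-O(e^{-A_1/20})$,
\begin{equation}\label{eq:many}
\omega_U\ge0.95\log(T/U)-A_1\qquad(1\le U\le T).
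\end{equation}
For $1/T\le t\le1$, put $U=\max\{1/t,\log w\}$. Then $\varphi(t)^2\le3^{-\omega_U}Z(t)$, where
$$
Z(t)=\prod_{\substack{p\in\mathcal P\\ U<\log p\le T}}\frac{(1+2\cos(t\log p))^2}3.
$$
Since $tU\ge1$, the prime number theorem gives
$$
\E Z(t)\le\exp\Biggl(\sum_{U<\log p\le T}\frac{4\cos(t\log p)+2\cos(2t\log p)}{3p}\Biggr)\ll1.
$$
As $0.95\log3>1.04$, the expectation of $\int_0^1\varphi^2$, restricted to the event \eqref{eq:many}, is
$$
\ll\frac1T+3^{A_1}\int_{1/T}^1\Bigl(\frac{\max\{1/t,\log w\}}T\Bigr)^{1.04}dt\ll\frac{3^{A_1}}T.
$$
Taking $A_1$ large and applying Markov's inequality, we obtain \eqref{eq:spread}.

Now condition on the primes up to $e^T$, and suppose that \eqref{eq:spread} holds. Consider the pairs of distinct primes $p,p'$ with
$$
3A_2T<\log p\le4A_2T,\qquad\log(p'/p)\in\xi-\Omega_T+[-\tfrac12,\tfrac12].
$$
Both primes lie in $(e^{A_2T},e^{6A_2T}]$. The set on the right contains $\gg T/A_2$ disjoint unit intervals, so $\sum1/(pp')\gg A_2^{-2}$. The probability that $\mathcal P\cap(e^{A_2T},e^{6A_2T}]=\{p,p'\}$ is $\gg1/(pp')$. These events are disjoint for different unordered pairs, and each of them excludes $\mathcal B_{6A_2T}$. Hence, for some $\delta_0=\delta_0(\varepsilon)\in(0,1)$,
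$$
\PP(\mathcal B_{6A_2T})-\varepsilon\le(1-\delta_0)(\PP(\mathcal B_T)-\varepsilon).
$$
We iterate this inequality $O_\varepsilon(1)$ times.
\end{proof}

\subsection{Friable integers} Let $\rho$ be Dickman's function. For fixed $u$, there are $(6\rho(u)/\pi^2+o(1))X$ square-free $y$-friable integers up to $X$. As $u\to\infty$, we have $\rho(u-v)\sim\rho(u)(u\log u)^v$ uniformly for $0\le v\le1$. See \cite{HT93} for this background.

\begin{prop}\label{prop:density}
The square-free integers $c\notin\cC_u$ which are $c^{1/u}$-friable have upper density $o(\rho(u))$ as $u\to\infty$. In particular, $\cC_u$ has positive lower density for large $u$.
\end{prop}

\begin{proof}
Choose $c\le X$ uniformly among the square-free $y$-friable integers, and let $a$ be its $\sqrt y$-friable part. We must show that $\PP(a\in\mathcal A)=1-o(1)$, where first $X\to\infty$ and then $u\to\infty$. By the Tur\'an--Kubilius inequality, (A2) fails for only $o(X)$ integers as $X\to\infty$, so we may ignore it.

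For $\ell=y^v\le y$, the facts above give $\PP(\ell\mid c)\ll(u\log u)^v/\ell$. If $\ell$ is a prime $>w$, or a product of two distinct such primes, they give
$$
\PP(\ell\mid c)=(1+o(1))(u\log u)^v/\ell.
$$
Put $z=y^{1/\log u}$ and write $c=c_0c_1$, where $c_0$ is the $z$-friable part. We obtain
$$
\E\log a\ll(u\log u)^{1/2}\log y=o(\theta\log X),\qquad\E\log c_0\ll\log z.
$$
The first estimate settles (A1).

Fix a large $V$. The expected number of prime factors of $c$ is $\gg\log V$ in $(z^{1/V},z]$, and $\gg u^{2/5}$ in $(y^{1/3},y^{1/2}]$. Apply Chebyshev's inequality to these two counts and Markov's inequality to $\log c_0$, and note that $c>X/z$ with probability $1-o(1)$. We find that, with probability $1-O(1/\log V)-o(1)$,
$$
Y:=X/c_1\in[z^{1/V},z^{V+1}]
$$
and $c_1$ has at least $u^{1/3}$ prime factors in $(y^{1/3},y^{1/2}]$. Fix such a $c_1$.

Among these prime factors, there are $p_1<\dots<p_{24}$ with $\log(p_{24}/p_1)\le8u^{-1/3}\log y$. Put $d_1=p_1p_3\cdots p_{23}>y^4$ and $d_1'=p_2p_4\cdots p_{24}$. Then $\xi=\log(4d_1/d_1')$ satisfies $|\xi|\le T:=9u^{-1/3}\log y$, and $(\log Y)/T\to\infty$.

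By Lemma~\ref{lem:MT}, all but $o(Y)$ integers $c_0\le Y$ have a divisor $d_0d_0'$, free of primes $\le w$, with $|\log(d_0'/d_0)-\xi|\le\frac12$. In that case, $d=d_0d_1$ and $d'=d_0'd_1'$ satisfy (A3). Given $c_1$, the factor $c_0$ is uniformly distributed on a set of $\gg\rho(V+1)Y$ integers. Thus, (A3) fails with probability $O(1/\log V)+o(1)$, and $V$ is arbitrary.
\end{proof}

\section{Correlations of Kloosterman sums}\label{sec:final}

Let $1\le M\le X^\theta$, $R=X/M$, and $T=\lfloor w\rfloor$. Let $\gamma:\mathbb Z\to[-1,1]$ be supported on $\mathcal R$, and put $G_a(r)=\gamma(r)\sigma(ar)$. Let $q_1,\dots,q_k$ be non-zero integers with $|q_i|\le R/T^2$. We denote by $\mathcal N(a,r)$ the box norm of
$$
t\mapsto G_a(r+q_1t_1+\dots+q_kt_k),\qquad t\in\{1,\dots,T\}^k.
$$
We write $a\sim M$ for $a\in\mathcal A\cap[M,2M)$.

\begin{prop}\label{prop:box}
For every $A>0$, we have $\sum_{a\sim M}\sum_{r\le R}\mathcal N(a,r)\ll X\cL^{-A}$.
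\end{prop}

\begin{proof}
Fix a large $j$. For any $a\in\mathbb N$, let $\nu(a)$ count the tuples $(D,a_0,s,d,d')$ with $a=a_0sdd'$, where $D=2^iy^4$ for some $i\ge0$, $a_0$ is $\sqrt y$-friable, $s\in\mathcal S_j$, and
$$
a_0s\le M/D^2,\qquad d\in[D,2D),\qquad d'\in[2D,16D),\qquad\beta(dd')=1.
$$
By (A2) and (A3), we have $\nu(a)\ge1$ for $a\sim M$. Since $\sum_{s\in\mathcal S_j}1/s\ll\cL$, we also have $\sum_a\nu(a)\ll M\cL^2$.

Consider $\sum_a\nu(a)\sum_{r\le R}\mathcal N(a,r)^{2^k}$, and expand the box norm. The arguments $r_\eta=r+\sum_iq_it_i^{\eta_i}$ do not depend on $a$. They are distinct for all but a proportion $O(1/T)$ of the pairs $(t^0,t^1)$. In that case, their differences have $O(1)$ prime factors above $\sqrt y$. For all but $O(R/\sqrt y)$ values of $r$, no prime above $\sqrt y$ then divides two of the $r_\eta$. The exceptional cases contribute $O(X\cL^2/T)$.

In the remaining cases, we may assume that all $r_\eta$ lie in $\mathcal R$. Proposition~\ref{prop:main} applies to the $2^k$ integers $a_0r_\eta$ and gives
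$$
\sum_a\nu(a)\prod_\eta\sigma(ar_\eta)\ll\sum_D\sum_{a_0\le M}\frac M{a_0}\cL^{1-j/20}\ll M\cL^{3-j/20}.
$$
By positivity, $\sum_{a\sim M}\sum_{r\le R}\mathcal N(a,r)^{2^k}\ll X\cL^{3-j/20}$. H\"older's inequality completes the proof.
\end{proof}

\subsection{Shifted correlations} We prove Theorem~\ref{thm:chowla}. Split $\cC_u$ according to $X$. The ranges $X\le C^{1-\theta/2}$ are negligible by the divisor bound. We also discard the $a$ with $\tau(a)>(\log C)^{A'}$, and we replace $f_i$ by $0$ wherever $|f_i|>(\log C)^{A'}$. By H\"older's inequality and the moments of $\tau$, this costs $HC(\log C)^{O(1)-A'}$, which is acceptable for large $A'$.

Now use \eqref{eq:form}, and take $\gamma(r)=\lambda^{\omega(r)-2u}$ on $\mathcal R$. The factors $\lambda^{\omega(a)}$ and $f_i$ are bounded by fixed powers of $\log C$. After a dyadic splitting of $a$, it is therefore enough to show that
\begin{equation}\label{eq:reduced}
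\sum_{a\sim M}\sum_{h\le H}\Biggl|\sum_{r\in\mathcal I_a}G_a(r)\prod_{i=1}^kf_i(ar+b_iqh)\Biggr|\ll HX\cL^{-A}
\end{equation}
for all $A$, all $|f_i|\le1$, and all intervals $\mathcal I_a\subset[1,R]$.

Fix $a$, and remove the absolute values by means of coefficients $|g(h)|\le1$. Make the substitution
$$
(r,h)\mapsto\Bigl(r+t_0-\sum_{i=1}^kb_iqt_i,\ \ h+a\sum_{i=1}^kt_i\Bigr),
$$
and average over $1\le t_0,\dots,t_k\le T$. We have $R\ge C^{1-3\theta/2}$, $q\le C^{1-2\theta}$, and $M\le(2C)^\theta$. Hence, $|b_i|qT^2\le R$ and $MT^2\le H$, and keeping the original ranges of $r$ and $h$ costs $O(HR/T)$.

After the substitution, the factor $g$ does not depend on $t_0$, and the factor $f_i$ does not depend on $t_i$. By \eqref{eq:box}, the term belonging to $a$ in \eqref{eq:reduced} is at most
$$
H\sum_{r\le R}\mathcal N(a,r)+O(HR/T),
$$
where $\mathcal N$ is formed with the steps $1,-b_1q,\dots,-b_kq$. Proposition~\ref{prop:box} gives \eqref{eq:reduced}. \qed

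\subsection{Automatic sequences} Let $F(c)$ be the output of a finite automaton which reads the digits of $c$ in base $b$. We may assume that it begins with the leading digit \cite[\S5.2]{AS03}. As above, Theorem~\ref{thm:automatic} reduces to
$$
\sum_{a\sim M}\Biggl|\sum_{r\in\mathcal I_a}G_a(r)F(ar)\Biggr|\ll X\cL^{-A}.
$$
We separate the high digits from the low ones, compare \cite{MR10} and \cite{DM18}. Choose $l$ with $MT^2\le b^l<bMT^2$. Then $b^l\le R/T^2$, since $\theta\le\frac1{10}$. Replace $r$ by $r+t_1+b^lt_2$ and average over $1\le t_1,t_2\le T$, at the cost of $O(R/T)$ for each $a$.

For all but $O(T(X/b^l+1))=O(R/T)$ values of $r\le R$, the interval $(ar,ar+aT]$ contains no multiple of $b^l$. For such $r$, the last $l$ digits of $a(r+t_1+b^lt_2)$ depend only on $t_1$, and the other digits depend only on $t_2$. Sort the $t_2$ by the state which the automaton has reached before the last $l$ digits. This expresses $F(a(r+t_1+b^lt_2))$ as a sum of $O(1)$ products $g_1(t_2)g_2(t_1)$ of bounded functions.

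By \eqref{eq:box}, the average over $t_1,t_2$ is $O(\mathcal N(a,r))$, with steps $1$ and $b^l$. Proposition~\ref{prop:box} concludes the proof in this case. \qed

\subsection{Nilsequences} A \emph{smooth nilsequence} is a sequence $F(c)=\Phi(g^cx)$. Here, $G$ is a connected, simply connected, $k$-step nilpotent Lie group with a lattice $\Gamma$, and $g\in G$, $x\in G/\Gamma$, $\Phi\in C^\infty(G/\Gamma)$. We use the known fact that $k+1$ points of a progression in $G/\Gamma$ determine the next one, compare \cite[\S12]{GT08}.

Let $G=G_0=G_1\supset G_2\supset\cdots$ be the lower central series. The tuples
$$
\Bigl(g_0g_1^{\binom i1}\cdots g_k^{\binom ik}\Bigr)_{0\le i\le k+1},\qquad g_l\in G_l,
$$
form a closed subgroup $\widetilde G$ of $G^{k+2}$, in which $\widetilde\Gamma=\widetilde G\cap\Gamma^{k+2}$ is cocompact \cite[\S5]{BHK05}. If the first $k+1$ entries of such a tuple lie in $\Gamma$, then so do all $g_l$, and so does the last entry. The map $\widetilde G/\widetilde\Gamma\to(G/\Gamma)^{k+1}$ which forgets the last entry is therefore injective. Being equivariant, it has constant rank, and so it is a smooth embedding.

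Consequently, the value of $\Phi$ at the last entry is the restriction of a smooth function on $(G/\Gamma)^{k+1}$. Expand this function into products of Laplace eigenfunctions for some Riemannian metric on $G/\Gamma$. The expansion converges absolutely in the supremum norm. Since $(g^{c+(k+1-i)h}x)_{0\le i\le k+1}$ lies in $\widetilde G/\widetilde\Gamma$, we obtain, for all $c$ and $h$,
$$
F(c)=\sum_\iota\alpha_\iota\prod_{i=1}^{k+1}f_{\iota,i}(c+ih),\qquad|f_{\iota,i}|\le1,\qquad\sum_\iota|\alpha_\iota|<\infty.
$$
We average over $h\le C$ and apply Theorem~\ref{thm:chowla} with $q=1$. This completes the proof of Theorem~\ref{thm:automatic}. \qed

\subsection{The corollaries} If $F$ has period $q$, then $F(c)=F(c+qh)$. The first part of Corollary~\ref{cor:periodic} is thus Theorem~\ref{thm:chowla} with $k=1$ and $H=C^{2\theta}$. For the second part, let $f$ be the restriction of $K$ to $\cC_u\cap[1,2C]$. On extending the sum to all $x\in\mathbb Z$ and expanding the square, we obtain at most
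$$
2H\sum_cf(c)^2+2H\sum_{h\le H}\Bigl|\sum_cf(c)f(c+h)\Bigr|.
$$
We apply \eqref{eq:Weil} to the first term and Theorem~\ref{thm:chowla} to the second.

For Corollary~\ref{cor:patterns}, take $u$ so large that $2\theta\le\varepsilon$ and $\cC_u$ has positive lower density. Let $H=C^\varepsilon$, and let $\chi$ be the indicator function of $\cC_u\cap[1,C]$. The number of pairs in question is at least
$$
2^{-k-1}\sum_{h\le H}\sum_c\prod_{i=0}^k\chi(c+ih)\bigl(1+\epsilon_i\sign K(c+ih)\bigr).
$$
Expand the product. By Theorem~\ref{thm:chowla} and a shift of $c$, every term which involves a sign is $o(HC)$. The remaining term counts progressions in $\cC_u$. Among $O(C/H)$ consecutive intervals of length $H$ covering $[1,C]$, a positive proportion contain $\gg H$ elements of $\cC_u\cap[1,C]$. By Szemer\'edi's theorem \cite{Sze75} and Varnavides' averaging argument \cite{Var59}, these elements form $\gg H^2$ progressions of length $k+1$ in each such interval. The remaining term is therefore $\gg HC$. \qed

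\end{document}
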